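\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Aut}{G_{aut}}
\newcommand{\QBan}{G_{aut}^+}
\newcommand{\Pet}{\mathrm{P}}

\begin{document}

\title[The Petersen Graph has no Quantum Symmetry: a short proof]{A short proof that the Petersen Graph has no Quantum Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2018, Schmidt answered a question of Banica and Bichon by proving that the quantum automorphism group of the Petersen graph is the symmetric group $S_5$. We give a short proof of this theorem. It starts from the defining relations, treats all pairs of generators at once, and rests on summing a single commutator identity.
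\end{abstract}

\maketitle

\section*{Introduction}

The automorphisms of a finite graph $\Gamma$ are the permutation matrices that commute with its adjacency matrix $\epsilon$. Replacing permutation matrices by the fundamental matrix $u$ of Wang's quantum symmetric group \cite{Wang} leads to Banica's quantum automorphism group $\QBan(\Gamma)$, see \cite{Ban}. If the relation $u\epsilon=\epsilon u$ forces the entries of $u$ to commute, then $\Gamma$ is said to have no quantum symmetry.

The Petersen graph was the one case left open by Banica and Bichon \cite{BanBic} in their study of vertex-transitive graphs with at most eleven vertices. Schmidt \cite{Sch18} proved that it has no quantum symmetry. His proof has three parts. The relation $u\epsilon=\epsilon u$ is first translated into the vanishing of certain products of generators. Next, generators belonging to adjacent vertices are shown to commute, so that $\QBan$ agrees with Bichon's quantum automorphism group \cite{Bic}. This is then used to handle non-adjacent vertices, by examining words of length four. In \cite{Sch20}, Schmidt developed this distance-by-distance method further and applied it to several families containing the Petersen graph, among them the odd graphs and the Kneser graphs $K(n,2)$.

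We give a proof of Schmidt's theorem (Theorem \ref{main}) that needs none of these three parts and does not distinguish between adjacent and non-adjacent vertices. We regard the vertices as the two-element subsets of $\{1,\dots,5\}$. Any two rows of $u$ then give projections $p_1,\dots,p_5$ and $q_1,\dots,q_5$, whose pairwise products are the entries of these rows. The elements $p_a+p_b$ and $q_a+q_b$ commute, because they are linear combinations of the entries of one \emph{column} of $u$. A few lines of algebra turn this into the commutation of every $p_a$ with every $q_b$.

Two lines of earlier work are close to our argument, although no result from them is used. First, deriving commutativity from quadratic expressions in an invariant subspace is an established idea. It appears for graphs in \cite{BanBic,BBC}, and as a general criterion, called quadratic independence, in the work of Goswami \cite{Gos} and of Etingof, Goswami, Mandal and Walton \cite{EGMW}; see Remark \ref{quad}. Second, Ciardo, Hebbeker, Joubert, Krei{\ss} and Mottet \cite{CHJKM} prove commutativity for finite-dimensional quantum polymorphisms of Kneser graphs. They also use projections indexed by the points of the ground set and linear constraints on their commutators, and they finish with the Jacobi identity, to which our last step is related. Their commutation lemma takes commutation along edges as a hypothesis. Here the columns of $u$ supply the required relation for free.

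\section{The Petersen Graph and its automorphisms}

We begin with the description of the Petersen graph that we will use. Everything in this section is classical, see \cite{HS}.

\subsection{The Petersen Graph}
Let $V$ be the set of two-element subsets of $\{1,\dots,5\}$. The \emph{Petersen graph} $\Pet$ has vertex set $V$, and two vertices are adjacent when they are disjoint. Figure \ref{figure} matches this with the usual drawing.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[vx/.style={circle,draw,fill=white,inner sep=1.5pt,font=\scriptsize}]
\draw (90:2.2) -- (162:2.2) -- (234:2.2) -- (306:2.2) -- (18:2.2) -- cycle;
\draw (90:1.1) -- (234:1.1) -- (18:1.1) -- (162:1.1) -- (306:1.1) -- cycle;
\foreach \w/\A/\B in {90/12/35,162/34/25,234/15/24,306/23/14,18/45/13}
{\draw (\w:1.1) -- (\w:2.2);
\node[vx] at (\w:2.2) {\A};
\node[vx] at (\w:1.1) {\B};}
\end{tikzpicture}
\end{center}
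\caption{\label{figure}The Petersen Graph, with $ab$ standing for $\{a,b\}$}
\end{figure}

Let $\epsilon$ be the adjacency matrix of $\Pet$, let $I$ be the identity matrix and let $J$ be the all-ones matrix. The matrix $N:=I+J-\epsilon$ has entries
\begin{align}\label{N}
N_{xy}=|x\cap y|, \qquad x,y\in V.
\end{align}
Indeed, both sides equal $2$ if $x=y$, equal $0$ if $x$ and $y$ are disjoint, and equal $1$ otherwise.

\subsection{The automorphism group}
We write $\Aut(\Gamma)$ for the automorphism group of a graph $\Gamma$. For completeness, we recall why it is $S_5$ in our case.

\begin{prop}\label{classical}
The action of $S_5$ on $V$ identifies $S_5$ with $\Aut(\Pet)$.
\end{prop}

\begin{proof}
The action is faithful and preserves disjointness. Pairwise intersecting two-element sets without a common point form a triangle $\{a,b\},\{a,c\},\{b,c\}$. Hence the independent sets of size four in $\Pet$ are the five stars $\{z\in V \mid a\in z\}$. An automorphism permutes the stars, and it is induced by this permutation because $\{a,b\}$ is the only vertex in the stars of both $a$ and $b$.
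\end{proof}

\section{Quantum automorphism groups}

The following compact matrix quantum group, in the sense of Woronowicz \cite{Wor}, was introduced by Banica \cite{Ban}.

\begin{defn}
Let $\Gamma$ be a finite simple graph with vertex set $V$ and adjacency matrix $\epsilon$. Its \emph{quantum automorphism group} $\QBan(\Gamma)$ is given by the universal unital $C^*$-algebra $C(\QBan(\Gamma))$ generated by the entries of a matrix $u=(u_{xy})_{x,y\in V}$ such that, for all $x,y,z\in V$,
\begin{align}
&u_{xy}=u_{xy}^*,\qquad u_{xy}u_{xz}=\delta_{yz}u_{xy},\qquad u_{yx}u_{zx}=\delta_{yz}u_{yx},\label{R1}\\
&\sum_{w\in V}u_{xw}=1=\sum_{w\in V}u_{wx},\label{R2}\\
&u\epsilon=\epsilon u.\label{R3}
\end{align}
\end{defn}

By Relation \eqref{R1}, the entries in any one row of $u$ commute, and so do the entries in any one column.

\begin{defn}[\cite{BanBic}]
The graph $\Gamma$ has \emph{no quantum symmetry} if the algebra $C(\QBan(\Gamma))$ is commutative.
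\end{defn}

The scalar solutions of Relations \eqref{R1} -- \eqref{R3} are exactly the permutation matrices commuting with $\epsilon$. So if $\Gamma$ has no quantum symmetry, Gelfand duality identifies the $u_{xy}$ with the coordinate functions on $\Aut(\Gamma)$, which means that $\QBan(\Gamma)=\Aut(\Gamma)$.

\section{The Quantum Automorphism group of the Petersen Graph}

We write $[p,q]=pq-qp$. The proof of the theorem ends with the following elementary fact.

\begin{lem}\label{idem}
If $p^2=p$ and $p$ commutes with $[p,q]$, then $[p,q]=0$.
\end{lem}

\begin{proof}
Put $d=[p,q]$. From $p^2=p$ we get $pdp=0$ and $d=pd+dp$. Since $p$ commutes with $d$, both $pd$ and $dp$ equal $pdp=0$.
\end{proof}

\begin{thm}[Schmidt \cite{Sch18}]\label{main}
The algebra $C(\QBan(\Pet))$ is commutative. Hence
\begin{align*}
\QBan(\Pet)=\Aut(\Pet)=S_5.
\end{align*}
\end{thm}

\begin{proof}
Fix any two vertices $x,y\in V$. For $a\in\{1,\dots,5\}$, put
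\begin{align*}
p_a:=\sum_{w\ni a}u_{xw},\qquad q_a:=\sum_{w\ni a}u_{yw}.
\end{align*}
By Relations \eqref{R1} and \eqref{R2}, the $p_a$ are commuting projections with $\sum_a p_a=2$ and $p_ap_b=u_{x,\{a,b\}}$ for $a\neq b$. The same holds for the $q_a$ and the row $y$. It is therefore enough to show that $[p_a,q_b]=0$ for all $a,b$.

\medskip
\noindent\emph{Step 1: For $a\neq b$, we have $[p_a+p_b,\,q_a+q_b]=0$.}\\
Relations \eqref{R2} and \eqref{R3} show that $u$ commutes with $N=I+J-\epsilon$. For $z=\{a,b\}$, Equation \eqref{N} gives
\begin{align*}
p_a+p_b=(uN)_{xz}=(Nu)_{xz},\qquad q_a+q_b=(uN)_{yz}=(Nu)_{yz}.
\end{align*}
Both elements are thus linear combinations of the entries in column $z$ of $u$, so they commute.

\medskip
\noindent\emph{Step 2: For all $a$, we have $[p_a,q_a]=0$.}\\
Put $c_a:=[p_a,q_a]$ and $c:=\sum_a c_a$. Expanding \emph{Step 1} yields
\begin{align}\label{key}
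c_a+[p_a,q_b]+[p_b,q_a]+c_b=0,\qquad a\neq b.
\end{align}
Sum this over the four indices $b\neq a$. As $\sum_{b\neq a}q_b=2-q_a$ and $\sum_{b\neq a}p_b=2-p_a$, we obtain
\begin{align*}
0=4c_a-c_a-c_a+(c-c_a)=c_a+c.
\end{align*}
Summing over $a$ gives $6c=0$, and so $c_a=-c=0$.

\medskip
\noindent\emph{Step 3: For $a\neq b$, we have $[p_a,q_b]=0$.}\\
By \emph{Step 2}, Equation \eqref{key} reduces to $[p_a,q_b]=[q_a,p_b]$. The projection $p_a$ commutes with the right-hand side, since it commutes with $q_a$ and with $p_b$. Lemma \ref{idem} gives $[p_a,q_b]=0$.

\medskip
Thus all generators commute, and Proposition \ref{classical} identifies the resulting group as $S_5$.
\end{proof}

\begin{rem}
The commutativity proof applies equally to the Kneser graph $K(n,2)$, in which $\{1,\dots,5\}$ is replaced by $\{1,\dots,n\}$. The two sums in \emph{Step 2} become $(n-4)c_a+c=0$ and $(2n-4)c=0$, and nothing else changes. For $n\geq5$, this recovers the theorem of \cite{Sch20} that $K(n,2)$ and its complement, the Johnson graph $J(n,2)$, have no quantum symmetry. The argument fails for $n=4$, as it must, since the octahedron $J(4,2)$ has quantum symmetry \cite{BanBic}.
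\end{rem}

\begin{rem}\label{quad}
The computation in \emph{Step 2} also shows that a symmetric scalar $5\times5$ matrix $\beta$ with zero row sums vanishes if $\beta_{aa}+2\beta_{ab}+\beta_{bb}=0$ for all $a\neq b$. In the language of \cite{Gos,EGMW}, this says that the four-dimensional space of functions $\{a,b\}\mapsto t_a+t_b$ with $\sum_a t_a=0$ is quadratically independent. This space is the eigenspace of $\epsilon$ for the eigenvalue $-2$, and its symmetric square has dimension ten, the number of vertices of $\Pet$.
\end{rem}

\end{document}
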